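# Fourier's law from the self-consistent nonequilibrium Green's function method for thermal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mean-field nonequilibrium Green's function equations for an anharmonic junction give diffusive heat transport in linear response. For a quartic interaction with a local self-energy, we show that the equations are solvable and derive a variational formula for the conductance, including vertex corrections. The phonon damping has a lower bound independent of the size and shape of the junction. As a consequence, every pinned junction conducts like a resistor network, up to size-independent factors. With a statically screened vertex this holds at all temperatures and couplings. At weak but fixed coupling, the onsite chain has a finite limiting conductivity, and the conductance of a Fermi-Pasta-Ulam chain of $N$ bonds is of order $N^{-1/2}$. For the onsite chain with weak springs, the $1/N$ law is also proved with the full self-energy matrix and a small cubic interaction.

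## I. Introduction

Heat crosses a short insulating junction ballistically, while a long one is expected to obey Fourier's law. A microscopic theory should contain both limits. Wang, Zeng, Wang, and Gan [1] developed the nonequilibrium Green's function (NEGF) method for anharmonic junctions with this aim; see also Mingo [2]. They found that the perturbative conductance saturates with length, and proposed a self-consistent mean-field theory. Their chains of up to 256 sites showed only a trend toward diffusion, and the iteration did not always converge.

Self-consistent calculations have since been carried out for realistic films and wires [3–5]. Diffusion has also been introduced through a mean free path [6]. Static mean-field theories give no phonon lifetime and remain ballistic [7]. Related self-energies occur in vibrational dynamical mean-field theory [8], large-$N$ phonon models [9], and Sachdev-Ye-Kitaev lattices [10]. In these works the equations are treated numerically or by formal expansions.

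Analytical results exist for other models. Harmonic lattices obey Fourier's law when a reservoir with prescribed damping is attached to every site [11,12]. Momentum-conserving noise gives anomalous conduction in unpinned chains [13]. The closest rigorous result is that of Bricmont and Kupiainen [14], who derived Fourier's law from a closure of the equal-time hierarchy of a classical, weakly anharmonic, three-dimensional lattice. We know of no proof of diffusive scaling for the quantum NEGF equations, in which the damping must be generated by the equations themselves.

In this paper we give such a proof. We first solve the equilibrium problem and derive a variational formula for the conductance. We then estimate the self-energy on the real axis, uniformly in the system size. Finally we apply the estimates to pinned networks, the onsite chain, and the Fermi-Pasta-Ulam (FPU) chain. The main results are Eqs. (12), (24), (25), (26), and (30). All of them concern the mean-field equations, linearized in the temperature difference as in Ref. [1].

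## II. Self-consistent Green's function method

### A. Model and mean-field equations

We set $\hbar=k_B=1$ and $\beta=1/T$. Integrals written without a differential, and convolutions, use the measure $d\omega/2\pi$. The symbol $\int_+$ restricts to $\omega>0$. We write
$$\check F(t)=\int Fe^{-i\omega t},\qquad h=2\sinh\frac{\beta\omega}{2},\qquad w=\omega\frac{\partial f}{\partial T}=\frac{\beta^2\omega^2}{h^2},$$
where $f$ is the Bose function.

A finite central region is joined to two harmonic leads:
$$H=\tfrac12\dot u^T\dot u+\tfrac12u^T\mathsf Ku+\frac\lambda4\sum_{a=1}^Nx_a^4,\qquad x_a=e_a^Tu. \tag{1}$$
The real vectors $e_a$ are supported in the center. We assume $\lambda>0$ and
$$\mathsf K\le\Omega^2,\qquad |e_a|\ge1,\qquad \sum_ae_ae_a^T\le\chi\mathsf K. \tag{2}$$

Two families will be studied in detail.

* **Pinned networks.** Here $x_a=u_a$ on every central site, and $\mathsf K\ge1/\chi$. The central springs are arbitrary. The leads consist of semi-infinite chains with spring $K$ and onsite spring $K_0$. One chain is attached by a spring $K$ to each site of two disjoint sets $\partial_L,\partial_R$. The *onsite chain* is the uniform one-dimensional case.
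* **The FPU chain.** Here $\mathsf K$ is the infinite unpinned chain with spring $K$, $x_a=u_a-u_{a-1}$, and $\chi=1/K$.

A lead chain has self-energy $-Ke^{iq}$, where $q$ is its wave number. Positive constants $c,C$ may depend on $T,\lambda,\Omega,\chi,K,K_0$ and on any frequency interval named. They never depend on $N$, $a$, or the geometry.

Let $G_{ab}=e_a^TGe_b$ and $G_a=G_{aa}$. Except in Sec. IV C, the self-energy is local, $\Sigma_n=\sum_a\sigma_ae_ae_a^T$. It consists of the Hartree term $3\lambda v_a$, with $v_a=\langle x_a^2\rangle$, and the second-order term
$$i\sigma_a^{\gtrless}(t)=\Lambda_a\,[iG_a^{\gtrless}(t)]^3,\qquad \Lambda_a=\frac{6\lambda^2}{1+\xi\lambda\Pi_a}. \tag{3}$$
The quantity $\Pi_a$ is defined below. The choice $\xi=0$ is the plain self-consistent theory. The choice $\xi=6$ adds a static screening, which changes the self-energy only at order $\lambda^3$.

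Some modification is needed at strong coupling. For one classical oscillator the plain equation is $1=K_0v/T+3x-6x^2$, with $x=\lambda v^2/T$. It has no solution when $\lambda T/K_0^2$ is large.

In equilibrium the retarded functions satisfy
$$G(z)=\Big[z^2-\mathsf K-\sum_a\sigma_a(z)e_ae_a^T\Big]^{-1},\quad G_a(z)=\int\frac{\rho_a}{z-\omega},\quad \sigma_a(z)=3\lambda v_a+\int\frac{\Gamma_a}{z-\omega}. \tag{4}$$
Writing $iG_a^\gtrless[\omega]=e^{\pm\beta\omega/2}g_a$, with $g_a$ an even positive measure, we have
$$\rho_a=hg_a,\qquad \Gamma_a=h\gamma_a,\qquad \gamma_a=\Lambda_a\,g_a*g_a*g_a. \tag{5}$$
The imaginary-time function is $D_a(\tau)=\int g_a\cosh[\omega(\beta/2-\tau)]$. Then $v_a=D_a(0)$, and we define $\Pi_a=\int_0^\beta D_a^2\,d\tau$.

For the FPU chain, put $k_b=K+\sigma_b(z)$, with $\sigma_b=0$ in the leads. In bond variables, Eq. (4) becomes
$$G_{ab}=-\frac{\delta_{ab}}{k_a}-\frac{z^2Y_{ab}}{k_ak_b},\qquad Y=(-\nabla^2-z^2/k)^{-1}. \tag{6}$$

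### B. Equilibrium solution

At the Matsubara frequencies $\nu\in2\pi T\mathbb Z$, the equations read
$$\hat D_a(\nu)=e_a^T\Big[\nu^2+\mathsf K+\sum_b\hat\sigma_b(\nu)e_be_b^T\Big]^{-1}e_a,\qquad \hat\sigma_a(\nu)=3\lambda v_a-\Lambda_a\int_0^\beta e^{i\nu\tau}D_a^3\,d\tau. \tag{7}$$
At $\nu=0$ the inverse is a limit of resolvents.

By a *solution* we mean a set of even positive measures $g_a$ satisfying Eq. (7) and $\Lambda_a\Pi_a\le\lambda$. The last condition is automatic for $\xi=6$. An atom of $g_a$ at $\omega=0$ is allowed for now, and is excluded in Sec. III B. Equation (4) follows from Eq. (7) by uniqueness of analytic continuation.

Since $\int_0^\beta D_a^3\,d\tau\le v_a\Pi_a$, we have, for all real $\nu>0$,
$$2\lambda v_a\le\hat\sigma_a(0)\le\sigma_a(i\nu)\le3\lambda v_a. \tag{8}$$
By Eq. (2), the $N\times N$ matrix $\hat D_{ab}$ corresponding to Eq. (7) then has norm at most $\bar D(\nu)=\chi\Omega^2/(\Omega^2+\nu^2)$. Hence
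$$v_a\le v_0=\tfrac12\chi\Omega\coth(\beta\Omega/2),\qquad \Pi_a\le T\sum_\nu\bar D^2\le\chi v_0.$$
We define the dimensionless coupling $\epsilon=\lambda\chi v_0$.

*A solution exists for $\xi=6$ at all $T$ and $\lambda$, and for $\xi=0$ when $\epsilon\le1/8$. When $\epsilon\le1/8$ it is unique in both cases, and iteration converges at a rate independent of $N$.*

Let $\mathcal S$ be the set of $N$-tuples $D_a$ that arise from even positive measures and obey $\hat D_a\le\bar D$. This set is convex and compact in the uniform norm. In both cases $\Lambda_a\Pi_a\le\lambda$ on $\mathcal S$, and the right side of Eq. (7) is continuous there.

For an input in $\mathcal S$, $\sigma_a$ has nonpositive imaginary part when $\operatorname{Im}z^2>0$ and is nonnegative when $z^2<0$. The output $-G_a$ is therefore a Stieltjes function of $z^2$, so it arises from a positive measure. By Eq. (8), any excess of the output at $\nu=0$ is nonnegative, and it is represented by an atom at zero. Thus $\mathcal S$ is mapped into itself, and Schauder's theorem gives a solution.

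For uniqueness, put $\|D_a\|=T\sum_\nu|\hat D_a|$. Varying $v_a$, $D_a^3$, and $\Lambda_a$ in turn gives
$$|\delta\hat\sigma_a|\le\lambda(3+18\epsilon+12\xi\epsilon^2)\|\delta D_a\|.$$
The output changes by $-\sum_b\hat D_{ab}\,\delta\hat\sigma_b\,\hat D'_{ba}$. The row and column sums of $|\hat D_{ab}\hat D'_{ba}|$ are at most $\bar D^2$. The Lipschitz constant is therefore at most $\epsilon(3+18\epsilon+72\epsilon^2)<0.8$, both for $\max_a\|\cdot\|$ and for $\sum_a\|\cdot\|$.

For either chain, the same contraction gives a translation-invariant solution $D_\infty$ of the infinite anharmonic system. Its matrix $\hat D_{ab}$ decays exponentially in $|a-b|$, uniformly over Matsubara frequencies. For the FPU chain this follows from Eq. (6). When we compare the finite and infinite systems, the terms with $b$ in the leads thus have a bounded sum. Consequently,
$$\sum_{a=1}^N\|D_a-D_\infty\|\le C\qquad(\epsilon\le1/8). \tag{9}$$

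### C. Thermal current and conductance

We use here that $g_a$ has a density and that $\gamma_a>0$. Both facts are proved independently in Sec. III.

Let $A,B$ run over the terminals $1,\dots,N,L,R$, where terminal $a$ has the width matrix $\Gamma_ae_ae_a^T$. On the real axis, $G$ denotes the central block. The transmissions
$$\mathcal T_{AB}=\operatorname{Tr}(\Gamma_AG\Gamma_BG^\dagger)$$
are symmetric and nonnegative, and $\sum_B\mathcal T_{aB}=\Gamma_a\rho_a$. For $A\ne B$ they are squared norms of blocks of a unitary scattering matrix.

Raise $T_L$ by $\Delta T$. To first order, and in units of $\beta^2\Delta T$, define the odd functions $\psi_a,\phi_a$ by
$$g_a\psi_a=e^{\beta\omega/2}iG_a^<-e^{-\beta\omega/2}iG_a^>,\qquad \gamma_a\phi_a=e^{\beta\omega/2}i\sigma_a^<-e^{-\beta\omega/2}i\sigma_a^>.$$
For the leads, $\phi_L=\omega$ and $\phi_R=0$. These combinations vanish in equilibrium, so the variations of $G^r$ and $\Lambda_a$ drop out, as in Eliashberg's treatment of the Fermi liquid [15]. The Keldysh equation and Eq. (3) give
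$$\Gamma_a\rho_a\psi_a=\sum_B\mathcal T_{aB}\phi_B,\qquad \phi_a=Q_a\psi_a\equiv\frac{3\Lambda_a}{\gamma_a}\,g_a*g_a*(g_a\psi_a). \tag{10}$$
The current formula of Ref. [1] gives the conductance
$$\bar\kappa=\beta^2\int_+\omega h^{-2}\sum_B\mathcal T_{LB}(\phi_L-\phi_B).$$

We use the scalar product $\langle\phi,\psi\rangle=\sum_a\int_+g_a\gamma_a\phi_a\psi_a$. For each $a$,
$$\langle\psi,Q\psi\rangle=\frac{3\Lambda}2\int\check g(t)^2\,|(g\psi)^\vee(t)|^2dt,\qquad \langle\psi,(1-Q)\psi\rangle=\frac18\int d\mu\,\Big[\sum_{i=1}^4\psi(\omega_i)\Big]^2. \tag{11}$$
Here $d\mu=2\pi\Lambda\,\delta(\sum_i\omega_i)\prod_ig(\omega_i)\,d\omega_i/2\pi$. The first identity is Parseval's, and the second follows by expanding the square.

Since $\check g$ is real, $0\le Q\le1$. Also $Q\omega=\omega$, which expresses energy conservation.

Put $\mathcal E_\omega[\phi]=\frac12\sum_{A,B}\mathcal T_{AB}(\phi_A-\phi_B)^2$.

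*The conductance obtained by iterating Eq. (10) from $\phi_a=0$ converges to*
$$\bar\kappa=\beta^2\inf_\phi\Big\{\int_+h^{-2}\mathcal E_\omega[\phi]+\langle\phi,(Q^{-1}-1)\phi\rangle\Big\}. \tag{12}$$
*Every square-integrable solution of Eq. (10) gives this value.*

This is a Green's function analog of Kohler's principle for the Boltzmann equation [16].

To derive it, write the first equation of (10) as $\psi=P\phi+\psi^0$, where $\psi^0$ is the lead term. The sum rule makes $P$ a self-adjoint contraction. Set
$$\phi=Q^{1/2}\zeta,\qquad \zeta^0=Q^{1/2}\psi^0,\qquad \mathcal A=Q^{1/2}PQ^{1/2}.$$
The nonnegative expression in braces becomes
$$F_0-2\langle\zeta^0,\zeta\rangle+\langle\zeta,(1-\mathcal A)\zeta\rangle,\qquad F_0=\int_+\omega^2h^{-2}\sum_{B\ne L}\mathcal T_{LB}.$$
Its infimum is $F_0-\int dm(x)/(1-x)$, where $m$ is the spectral measure of $\mathcal A$ in the vector $\zeta^0$. In particular, this integral is finite.

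The $n$th iterate gives
$$\bar\kappa_n/\beta^2=F_0-\int\frac{1-x^n}{1-x}\,dm(x).$$
The value $-1$ is not an eigenvalue of $\mathcal A$, because $\langle\phi,(1+P)\phi\rangle\ge2\sum_a\int_+h^{-2}\mathcal T_{aa}\phi_a^2>0$ for $\phi\neq0$. Dominated convergence gives Eq. (12). Any solution of Eq. (10) satisfies $(1-\mathcal A)\zeta=\zeta^0$ and is a minimizer.

In our two families such a solution exists. By Eq. (11), $\mathcal A$ is equivalent, apart from its kernel, to an operator with blocks proportional to $\check g_a(t)\,|G_{ab}(\omega)|^2\,\check g_b(t)$. These factors are bounded and vanish at infinity (Sec. III B). Hence $\mathcal A$ is compact, and $\zeta^0$ lies in the range of $1-\mathcal A$.

Dropping the last term of Eq. (12), or inserting $\phi_a=\theta_a\omega$, gives
$$\int_+w\,\mathcal T_{LR}\le\int_+w\min_\theta\mathcal E_\omega[\theta]\le\bar\kappa\le\min_\theta\int_+w\,\mathcal E_\omega[\theta], \tag{13}$$
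with $\theta_L=1$ and $\theta_R=0$. The conductance thus lies between those given by dephasing probes [17] and by temperature probes [12] with the self-energies $\sigma_a$.

## III. Estimates of the self-energy

### A. Damping at all frequencies

*For every solution of every junction obeying Eq. (2), and every $\bar\omega$,*
$$g_a*g_a\ge c\quad\text{and}\quad\gamma_a\ge c\qquad\text{on }[-\bar\omega,\bar\omega]. \tag{14}$$

These are inequalities between measures, and no smoothness is assumed.

Expanding Eq. (4) at large imaginary $z$ gives
$$\int\omega\rho_a=|e_a|^2\ge1,\qquad \int\omega^3\rho_a\le C. \tag{15}$$
Since $\int g_a\le v_0$, there are fixed $0<\omega_0<\omega_1$ such that the restriction $g^\circ$ of $g_a$ to $\omega_0\le|\omega|\le\omega_1$ has mass at least $c$. In particular, $v_a\ge c$. Also $\Lambda_a\ge c$.

In the first quadrant, the imaginary part of Dyson's equation is a sum of terms of one sign. Keeping one of them gives
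$$|\operatorname{Im}G_a|\ge|G_a|^2|\operatorname{Im}\sigma_a|,\qquad\text{so that}\qquad |G_a|\,|\operatorname{Im}\sigma_a|\le1. \tag{16}$$

We first extract a square-integrable part of $\gamma_a$. Let $P_\eta=2\eta/(\omega^2+\eta^2)$. For $\omega_0/2\le\omega\le2\omega_1$,
$$-2\operatorname{Im}G_a(\omega+i\eta)=\int_+\rho_a(\omega')\,[P_\eta(\omega-\omega')-P_\eta(\omega+\omega')].$$
The bracket is positive. Keeping only $|\omega'-\omega|\le\omega/2$ gives $g_a*P_\eta\le C|\operatorname{Im}G_a|+C\eta$. Likewise, $\gamma_a*P_\eta\le C|\operatorname{Im}\sigma_a|+C\eta$. Both imaginary parts are $O(1/\eta)$, so Eq. (16) bounds the product of these convolutions.

At all other positive $\omega$, $g^\circ*P_\eta\le C\eta$. Parseval's identity now gives
$$\Lambda_a\int e^{-2\eta|t|}\check g^\circ(t)^4dt\le\int(g^\circ*P_\eta)(\gamma_a*P_\eta)\le C.$$
Letting $\eta\to0$, we find that $U=(g^\circ)^{*3}$ has a density with $\|U\|_2\le C$. It is even, has bounded support, and has mass at least $c$.

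We next spread this part over the frequency axis. Consider a nonnegative function $V$ with uniformly bounded support and $L^2$ norm. Write $V\prec F$ if, for every $\delta>0$,
$$V\le C_\delta F_{\rm ac}+r,\qquad r\ge0,\qquad \int r\le\delta.$$
Here $F_{\rm ac}$ is the absolutely continuous part of $F$, and $C_\delta$ is uniform. Two rules hold.

1. If $V\prec g_a$, then $V^{*3}\prec\gamma_a$. This follows by convolving $\min(V,C_\delta g_{a,\rm ac})$ three times.
2. If $V\prec\gamma_a$, then $V\prec g_a$.

For the second rule, Eq. (16) gives $g_{a,\rm ac}\ge|G_a|^2\gamma_{a,\rm ac}$ almost everywhere. The function $F=1/(zG_a)$ has positive imaginary part, and $|F(i)|\le C$. Kolmogorov's inequality [18] for such functions states that
$$\int_{|F|>y}\frac{d\omega}{1+\omega^2}\le\frac{C|F(i)|}{y}.$$
Thus $|G_a|<\delta$ only on a set of measure $O(\delta)$ within the support of $V$. This set carries $V$-mass $O(\delta^{1/2})$, which proves the rule.

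Starting from $U\le\gamma_a/\Lambda_a$, we obtain $U^{*n}\prec g_a$ for every fixed $n=3^k$.

Let $\varphi$ be the characteristic function of $U$, normalized to unit mass. Its variance is bounded above and below, and $\|\varphi\|_2\le C$. Moreover,
$$|\varphi(t)|\le1-c\min(t^2,1).$$
Indeed, within the support of $U$, the set where $1-|\cos\omega t|\le\delta^2\min(t^2,1)$ has measure $O(\delta)$.

In the Fourier integral of $\varphi^n$, the region $|t|>1$ is therefore exponentially small. The rest has the Gaussian limit after rescaling by $\sqrt n$, with uniform errors. Hence some fixed $n=3^k$ gives $U^{*n}\ge c$ on $[-\bar\omega,\bar\omega]$.

It follows that $g_a\ge c$ on this interval, outside a set of length $\bar\omega/4$. For $|\omega|\le\bar\omega$, the interval overlaps its translate by $\omega$ in a length at least $\bar\omega$. So $g_a*g_a\ge c$ throughout the interval. Enlarging $\bar\omega$ and convolving with $g^\circ$ completes the proof of Eq. (14).

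By Eqs. (14) and (16), $G_a$ is bounded near each real $\omega\ne0$. Thus $g_a$ has a density away from zero, and $\rho_a\Gamma_a\le4$.

On $I_n=[n,n+1]$ with $n\ge1$, Eq. (14) gives $\Gamma_a\ge c\,m_n$, where $m_n=\int_{I_n}\rho_a$. Hence $\int_{I_n}\rho_a^2\le C$ and $\int_{I_n}\rho_a^{5/3}\le Cm_n^{1/3}$. Equation (15) and Hölder's inequality bound $\sum_n m_n^{1/3}$. We conclude that
$$g_a\le C/\omega^2\quad(0<|\omega|\le1),\qquad \int_{|\omega|>1}|\rho_a|^p\le C\quad(1\le p\le5/3). \tag{17}$$

### B. Low frequencies

*In every junction, $g_a$ has no atom at zero. For pinned networks and the FPU chain,*
$$|\sigma_a(z)|\le C,\qquad |\sigma_a(z)-\sigma_a(0)|\le C|z|\qquad(\operatorname{Im}z\ge0). \tag{18}$$

Let $m_a(s)=\int_{|\omega|\le s}g_a$ and $M(s)=\sup m_a(s)$. The supremum runs over $a$ and the solutions under consideration. Put $\tilde g_a=g_a\cosh(\beta\omega/2)$. By Eq. (17),
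$$J(s)\equiv\sup\int_{|\omega|>s}\tilde g_a^{3/2}\le C+C\sup\int_{s<|\omega|\le1}\frac{g_a}{|\omega|}\le\frac Cs.$$

Take $0<\nu\le1$, and let $L_\nu=\nu^2/(\omega^2+\nu^2)$. Then
$$S_a\equiv\sigma_a(i\nu)-\hat\sigma_a(0)=\int\gamma_a\frac h\omega L_\nu\le\beta\Lambda_a\frac\nu2\int e^{-\nu|t|}\check g_a^3\,dt+C\nu^2.$$
Split $g_a$ at $|\omega|=s$. The Minkowski and Hausdorff-Young inequalities give
$$S_a\le\beta\Lambda_a\big[m_a(s)+C\nu^{1/3}J(s)^{2/3}\big]^3+C\nu^2. \tag{19}$$

Put $r=\max_bS_b/(2\lambda v_b)$. By Eq. (8), $\sigma_b(i\nu)\le(1+r)\hat\sigma_b(0)$. Monotonicity of the inverse and $\hat D_a(0)\le\beta v_a$ give
$$\beta\int g_aL_\nu\le\hat D_a(0)+G_a(i\nu)\le H_a(\nu)+r\beta v_a, \tag{20}$$
where
$$H_a(\nu)=\hat D_a(0)-e_a^T\Big[\nu^2+\mathsf K+\sum_b\hat\sigma_b(0)e_be_b^T\Big]^{-1}e_a.$$
For any single junction, $H_a\to0$ as $\nu\to0$. For pinned networks, $H_a\le\chi^2\nu^2$. For the FPU chain, $H_a\le C\nu$ by Eq. (6), since $[(-\nabla^2+y^2)^{-1}]_{aa}\le1/(2y)$.

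Let $X(s)=\sup m_a(s)/v_a$. Because $\beta\Lambda_am_a^2\le\Lambda_a\Pi_a\le\lambda$, Eq. (19) gives $r\le X(s)/2+o(1)$ as $\nu\to0$. Equation (20) then implies $X(0^+)\le X(s)/2$ for every $s$. Hence $X(0^+)=0$, which excludes the atom.

For the two families we have also shown that $M(0^+)=0$ and
$$M(\nu)\le C\,[M(s)^3+\nu+\nu J(s)^2]. \tag{21}$$

We turn this into a power law. Taking $s=\nu^{2/5}$ gives $M(\nu)\le C_1M(\nu^{2/5})^3+C_1\nu^{1/5}$. Choose $\delta$ with $C_1\delta^2\le1/2$. Next choose $\nu_0<1$ with $M(\nu_0)\le\delta/2$ and $C_1\nu_0^{1/10}\le\delta/2$.

For small enough $\alpha\in(0,1/10]$, we have $M(\nu)\le\delta\nu^\alpha$ on $[\nu_0^{5/2},\nu_0]$. The recursion extends this inequality to all smaller $\nu$.

If $M(s)\le Cs^\alpha$ with $\alpha<1$, then $J(s)\le Cs^{\alpha-1}$. Taking $s=\nu^{1/(2+\alpha)}$ in Eq. (21) improves $\alpha$ to $3\alpha/(2+\alpha)$. By iteration,
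$$M(s)\le C_\alpha s^\alpha\qquad\text{for every }\alpha<1.$$
Together with Eq. (17), summation over dyadic intervals gives $\|\tilde g_a\|_p\le C$ for each $1\le p<3/2$.

Now put $g^{(\tau)}=e^{\tau\omega}g_a$. Equations (4) and (5) give
$$\sigma_a(z)-\sigma_a(0)=-iz\Lambda_a\int_{-\beta/2}^{\beta/2}d\tau\int_0^\infty e^{izt}\,\check g^{(\tau)}(t)^3\,dt. \tag{22}$$
For small $z$, split $g^{(\tau)}$ at $s=|z|/6$. The term with three low-frequency factors has its spectrum in $|\omega|\le|z|/2$, so it contributes at most $CM(s)^3$.

In the remaining terms, apply Hölder's inequality with exponents $5/2,10/3,10/3$, followed by Hausdorff-Young. Their time integral is at most
$$C\,\|\tilde g_a1_{|\omega|>s}\|_{5/3}\,\|\tilde g_a\|_{10/7}^2\le Cs^{-4/5}.$$
Thus $\sigma_a(z)\to\sigma_a(0)$ uniformly as $z\to0$. In a fixed neighborhood of zero, $\operatorname{Re}\sigma_a\ge0$ and $|\sigma_a|\le C$.

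For a pinned network, this gives $\|G(\omega)\|\le2\chi$ at small $\omega$.

For the FPU chain, put $y_b=Y_{ba}$. The outgoing boundary conditions give
$$y_a^*=\|\nabla y\|^2+(1-e^{iq})(|y_1|^2+|y_N|^2)-\omega^2\sum_{b=1}^N|y_b|^2/k_b.$$
For small $\omega>0$, both $\sin q$ and $\operatorname{Im}(1/k_b)$ are at least $c\omega$. The imaginary part therefore gives $\omega|y_1|^2+\omega^3\|y\|^2\le C|y_a|$. The real part gives $\|\nabla y\|^2\le C|y_a|/\omega$. Hence
$$|y_b|^2\le|y_1|^2+2\|y\|\,\|\nabla y\|\le C|y_a|/\omega^2.$$
By Eq. (6), $|G_{ab}|\le C$ at small $\omega$.

In both families we now have $g_a\le C/|\omega|$ near zero. With the bound on $M$, this gives $\|\tilde g_a\|_{3/2}\le C$, and hence $\|\check g^{(\tau)}\|_3\le C$. Equation (18) follows from Eq. (22) and
$$\Gamma_a=\Lambda_a\big[(g^{(\beta/2)})^{*3}-(g^{(-\beta/2)})^{*3}\big].$$
The same estimate shows that $\sigma_a$, $\gamma_a$, and the Cauchy transform of $\gamma_a$ are bounded and continuous.

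At intermediate frequencies, $G_{ab}$ is bounded because $|G_{ab}|^2\Gamma_b\le\rho_a\le4/\Gamma_a$. At large frequencies, its Neumann series converges. For networks we also have $\|G\|\le2/\min_a\Gamma_a$. Therefore, for networks,
$$\|G(\omega)\|\le\frac C{1+\omega^2},\qquad g_a\le C,\qquad g_a\ge c\ \text{ on bounded intervals}. \tag{23}$$
The last two bounds follow from $\rho_a=\sum_B(G\Gamma_BG^\dagger)_{aa}$ and the local boundedness of $G^{-1}$.

### C. Continuity in frequency

*For pinned networks, the $\sigma_a$ are equicontinuous on compact subsets of $(0,\infty)$.*

This excludes oscillations that become finer as $N$ grows.

Let $\mathcal CF(\omega)=\int F(\omega')/(\omega+i0-\omega')$. We have
$$\mathcal Cg_a-\frac{G_a}h=\frac1{h(\omega)}\int g_a(\omega')\frac{h(\omega)-h(\omega')}{\omega-\omega'}.$$
The right side is uniformly Lipschitz on compact sets avoiding zero, and tends uniformly to zero at infinity. The same holds for $\mathcal C\gamma_a-(\sigma_a-3\lambda v_a)/h$.

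Write $F^\eta(\omega)=F(\omega+\eta)$ and $\bar\gamma_a=\gamma_a+\delta$, where $\delta>0$ is fixed below. Define the finite number
$$Z=\limsup_{\eta\to0}\ \sup\frac{|\mathcal C\gamma_a^\eta-\mathcal C\gamma_a|}{(\bar\gamma_a\bar\gamma_a^\eta)^{1/2}}.$$
The supremum runs over networks, solutions, sites, and frequencies.

Let $n(\omega)=C/(1+\omega^4)$ bound $\sum_b|G_{ab}|^2$, and put $\bar g_a=g_a+\delta n$. On compact sets avoiding zero, the resolvent identity and the Cauchy-Schwarz inequality give
$$|\mathcal Cg_a^\eta-\mathcal Cg_a|\le Z(\bar g_a\bar g_a^\eta)^{1/2}+o(1).$$

By Eq. (14), there is a fixed nonzero smooth bump function $B$ with $0\le B\le g_a*g_a$. We write
$$\mathcal C\gamma_a=\Lambda_a\,\mathcal Cg_a*B+\Lambda_a\,\mathcal Cg_a*(g_a*g_a-B).$$
The first term is uniformly Lipschitz. In the second, arguments of $\mathcal Cg_a$ near zero or infinity contribute arbitrarily little. This is because $\|\mathcal Cg_a\|_2\le C$, $\mathcal Cg_a$ vanishes at infinity, and $g_a*g_a$ is bounded and integrable.

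A second use of Cauchy-Schwarz bounds the numerator of $Z$ by $Z(F_aF_a^\eta)^{1/2}+o(1)$, where
$$F_a=\Lambda_a\bar g_a*(g_a*g_a-B)\le\gamma_a-\Lambda_ag_a*B+\delta\Lambda_a\,n*g_a*g_a.$$
The last term is at most $\delta/2$ outside a fixed interval. Inside that interval, $g_a*B\ge c$.

For small $\delta$ we therefore have $F_a\le\gamma_a+\delta/2\le\vartheta\bar\gamma_a$, with $\vartheta<1$. Thus $Z\le\vartheta Z$, so $Z=0$.

## IV. Applications

### A. Pinned networks

Associate with the junction a resistor network whose dissipation is
$$\mathcal D[\theta]=\sum_{j<l}\mathsf K_{jl}^2(\theta_j-\theta_l)^2+K^2\sum_{j\in\partial_L}(1-\theta_j)^2+K^2\sum_{j\in\partial_R}\theta_j^2.$$

*For every pinned network and every solution,*
$$c\min_\theta\mathcal D[\theta]\le\bar\kappa\le C\min_\theta\mathcal D[\theta]. \tag{24}$$

Regard $\theta$ as a diagonal matrix. All self-energies are diagonal, so $[G,\theta]=G[\mathsf K^C,\theta]G$, where $\mathsf K^C$ is the central block. In the Hilbert-Schmidt norm,
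$$\|G^{-1}\|^{-4}\,\|[\mathsf K^C,\theta]\|_{\rm HS}^2\le\sum_{j,l}|G_{jl}|^2(\theta_j-\theta_l)^2\le\|G\|^4\,\|[\mathsf K^C,\theta]\|_{\rm HS}^2.$$
By Eqs. (18) and (23), the internal part of $\mathcal E_\omega$ is at most $C\mathcal D$.

For the left lead terms, write $1-\theta_j=(1-\theta_l)+(\theta_l-\theta_j)$ with $l\in\partial_L$, and use $\sum_j|G_{jl}|^2\le C$. The right lead terms and $\mathcal T_{LR}$ are treated in the same way. Thus $\mathcal E_\omega\le C\mathcal D$ at every frequency.

On compact subsets of $(0,\infty)$, Eq. (14) bounds the internal part of $\mathcal E_\omega$ below by a constant times that of $\mathcal D$. On a fixed interval $I$ inside the lead band, $|G_{jj}|\ge\rho_j/2\ge c$ also gives $\mathcal T_{jL}\ge c$ for $j\in\partial_L$, and similarly on the right. So $\mathcal E_\omega\ge c\mathcal D$ on $I$. Equation (13) now proves Eq. (24).

For the onsite chain, $\min\mathcal D=K^2/(N+1)$. For a cubic-lattice slab it is of order area divided by length. This scaling persists for arbitrary disorder in the springs between fixed positive limits.

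### B. One-dimensional onsite model

*For $\epsilon\le1/8$, the onsite chain has the finite positive conductivity*
$$\lim_{N\to\infty}N\bar\kappa=\int_+w\,\ell,\qquad \ell(\omega)=\frac{\sin^2q_1\,\coth q_2}{\sin^2q_1+\sinh^2q_2}, \tag{25}$$
*where $q_2>0$ and $2K[1-\cos(q_1+iq_2)]=\omega^2-K_0-\sigma_\infty(\omega)$.*

Dhar and Roy [12] obtained an expression of this form for prescribed Ohmic reservoirs. Here $\sigma_\infty$ is determined by the anharmonicity.

In the infinite chain,
$$\Gamma_\infty=4K\sin q_1\sinh q_2,\qquad |G_{0l}|^2=\frac{e^{-2q_2|l|}}{4K^2(\sin^2q_1+\sinh^2q_2)}.$$
With $\mathcal T_l=\Gamma_\infty^2|G_{0l}|^2$, summation gives $\sum_{l\ge1}l^2\mathcal T_l=\ell$.

Fix $\omega>0$ and $\delta>0$. Convergence of $D_a$ implies weak convergence of $\sigma_a$ on the real axis, and Sec. III C makes this locally uniform. By Eq. (9), $|\sigma_a(\omega)-\sigma_\infty(\omega)|\le\delta$ except at a bounded number of sites.

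The matrix $G^{-1}$ is tridiagonal, with bounded off-diagonal entries and a bounded inverse. The Combes-Thomas argument [19] gives $|G_{ab}|\le Ce^{-c|a-b|}$. By the resolvent identity, for each fixed $l$, $\mathcal T_{a,a+l}$ is therefore within $\delta$ of $\mathcal T_l$, except at a bounded number of sites.

For $\theta_a=1-a/(N+1)$, it follows that $N\mathcal E_\omega[\theta]\to\ell(\omega)$. Also $N\mathcal E_\omega[\theta]\le C$. Equation (13) gives the upper bound in Eq. (25).

The lower bound must include frequencies outside the lead band. Take the minimizer $\phi$ of Eq. (12), where the minimum is $O(1/N)$. The contact terms force $\phi_1-\omega\to0$ and $\phi_N\to0$ in $L^2(I)$.

Since $Q^{-1}-1\ge1-Q$, Eqs. (11) and (23) also force
$$\phi_a(\omega_1+\omega_2-\omega_3)-\phi_a(\omega_1)-\phi_a(\omega_2)+\phi_a(\omega_3)\to0$$
locally in $L^2$. The convergence at the two ends thus extends to compact subsets of the interior of $I+I-I$. By repetition, it extends to all bounded intervals. Along a subsequence realizing $\liminf N\bar\kappa$, we may assume that it holds almost everywhere.

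Fix such an $\omega$, and consider any subsequence on which $N\mathcal E_\omega[\phi]$ is bounded. Section IV A gives $\sum_a(\phi_a-\phi_{a+1})^2=O(1/N)$. Hence
$$\sum_a(\phi_a-\phi_{a+l})=l\omega+o(1),$$
even when a bounded number of terms is omitted. Cauchy-Schwarz for each $l$ yields $\liminf N\mathcal E_\omega[\phi]\ge\omega^2\ell(\omega)$. Fatou's lemma completes the proof.

### C. Full self-energy matrix and cubic interaction

The local approximation can be quantitatively poor [4]. We now remove it for the onsite chain with weak springs, and add a potential $\lambda_3u_j^3/3$ on each central site. All matrix elements are kept:
$$i\Sigma_{jl}^\gtrless(t)=2\lambda_3^2[iG_{jl}^\gtrless(t)]^2+6\lambda^2[iG_{jl}^\gtrless(t)]^3.$$
The static diagonal part consists of the Hartree and tadpole terms, $3\lambda v_j+2\lambda_3^2\sum_lG_{0,jl}[0]\,v_l$, where $G_0$ is the harmonic retarded function.

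Fix $T,K_0,\lambda$ with $\epsilon\le1/8$ at $K=0$. A subscript $*$ denotes the single-oscillator solution at $K=\lambda_3=0$, to which Sec. III applies.

*For sufficiently small $K$ and $|\lambda_3|$, independently of $N$, there is an equilibrium solution near the uncoupled one. Its conductance is*
$$\bar\kappa=\frac{K^2[1+o(1)]}{(N-1)/A_1+2/A_2},\qquad A_1=\int_+w\rho_*^2,\quad A_2=\frac{w\rho_*}{2\omega}\bigg|_{\omega=\sqrt{K_0}}. \tag{26}$$
*Both constants are positive, and $o(1)\to0$ uniformly in $N$ as $(K,\lambda_3)\to0$.*

Let $\mathcal X$ be the space of functions $F$ with $F\cosh(\beta\omega/2)\in L^1\cap L^2$. For matrices, use the norm $\sum_m2^{|m|}\max_j\|F_{j,j+m}\|_{\mathcal X}$. Replacing $\mathcal X$ by $L^\infty$ gives a Banach algebra acting on this matrix space. Young's and Parseval's relations show that $g\mapsto\gamma$ is a bounded polynomial map into both spaces, and $g\mapsto\Sigma$ into the algebra.

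Equilibrium is a real, symmetric, even fixed point of
$$g\mapsto G\gamma_tG^\dagger,\qquad \gamma_t=\gamma+\gamma_L+\gamma_R.$$
The lead terms $\gamma_{L,R}=\Gamma_{L,R}/h$ are $O(K^{3/2})$ in $\mathcal X$ and $O(K)$ in $L^\infty$.

At $K=\lambda_3=0$, the derivative of this map annihilates off-diagonal entries. On each diagonal entry it is
$$\delta g\mapsto|G_*|^2\big[\delta\gamma+2\gamma_*\operatorname{Re}(G_*\delta\Sigma)\big].$$
Apart from a constant, $\delta\Sigma$ and $e^{\pm\beta\omega/2}\delta\gamma$ are Fourier transforms of functions dominated by $C|\check g_*^{(\pm\beta/2)}|^2\|\delta g\|$. They therefore form bounded equicontinuous families. Since $|G_*|^2=O(\omega^{-4})$, the derivative is compact.

The derivative has no eigenvalue 1. An eigenvector would give a fixed vector of the linearized Matsubara map, whose norm is below 0.8. The implicit function theorem therefore applies uniformly in $N$.

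At $K=0$ the resulting solution is diagonal. So the off-diagonal parts of $g$ and $G$ are $O(K)$, and $\|\Sigma_{j,j+m}\|_\infty\le CK^24^{-|m|}$ for $m\ne0$.

The spectral matrix $g$ is positive. Indeed, the matrix Matsubara iteration remains a contraction near the uncoupled solution, and it preserves positivity by the Schur product theorem.

For linear response, let $d=e^{\beta\omega/2}iG^<-e^{-\beta\omega/2}iG^>$. This matrix is Hermitian, with $d(-\omega)=-d(\omega)^T$. Equation (10) is replaced by
$$\mathcal R\equiv d-G(Wd+\omega\gamma_L)G^\dagger=0,\qquad (Wd)_{jl}=(4\lambda_3^2g_{jl}+18\lambda^2g_{jl}*g_{jl})*d_{jl}. \tag{27}$$

Let $\mathcal P$ send $d$ to the diagonal matrix with entries $\omega g_*\int\omega\gamma_*d_{jj}\big/\int\omega^2\gamma_*g_*$. At the uncoupled point, the map $d\mapsto d-G(Wd)G^\dagger$ commutes with $\mathcal P$. It is the identity off the diagonal, and the identity minus a compact operator on each diagonal entry.

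A null vector gives a square-integrable $\psi=d/g_*$ with $Q\psi=\psi$. By Eq. (11), $\psi\propto\omega$. The map is thus invertible on $\ker\mathcal P$, uniformly in $N$. Its compression to $\ker\mathcal P$ remains invertible for small $K$ and $\lambda_3$.

Write $d=\frac\omega2\{\theta,g\}+d^\perp$, with $\theta$ real and diagonal and $\mathcal Pd^\perp=0$. Put $\theta_0=1$, $\theta_{N+1}=0$, $\Delta_j=\theta_j-\theta_{j+1}$, and $\Delta=\max_j|\Delta_j|$.

Entrywise, $W(\omega g)=\omega\gamma$. The value of $\mathcal R$ at $d^\perp=0$ is therefore
$$\frac\omega2\big([\theta,G]\gamma_tG^\dagger+{\rm h.c.}\big)-\omega G(\Delta_0\gamma_L-\Delta_N\gamma_R)G^\dagger.$$
Here $[\theta,G]=G[\theta,\mathsf K^C+\Sigma]G$. Solving $(1-\mathcal P)\mathcal R=0$ gives
$$\|d^\perp\|\le CK\Delta,\qquad d^\perp_{j+1,j}=\tfrac i2K\Delta_j\,\omega g_*\rho_*+o(K)\Delta. \tag{28}$$

The remaining equations express current conservation. Multiplying Eq. (27) by $G^{-1}$ gives
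$$\int\frac\omega h\operatorname{Im}(G^{-1}\mathcal R)_{jj}=I_j-I_{j-1}. \tag{29}$$
The currents are
$$I_0=\int_+\omega\gamma_L(\omega g_{11}-d_{11}),\qquad I_N=\int_+\omega\gamma_Rd_{NN},$$
$$I_j=2K\int_+\frac\omega h\operatorname{Im}d_{j+1,j}-\sum_{i\le j<l}X_{il}\qquad(0<j<N),$$
with the antisymmetric matrix
$$X_{il}=\int\frac\omega h\big[\operatorname{Re}G_{il}\,(W\operatorname{Im}d)_{il}-\operatorname{Re}\Sigma_{il}\operatorname{Im}d_{il}\big].$$
The self-energy terms containing $\operatorname{Re}d$ have canceled, because $W$ is symmetric and $W(\omega g)=\omega\gamma$.

Once $\mathcal R=\mathcal P\mathcal R$, the left side of Eq. (29) is a nonzero multiple of the $j$th coefficient of $\mathcal R$. So $\mathcal R=0$ exactly when all the $I_j$ are equal. Their common value is $\bar\kappa/\beta^2$.

The sum of the $X_{il}$ is $O(K^3)\Delta$. The contribution of $d^\perp$ to the lead currents is $O(K^{5/2})\Delta$. Also $\int_+\Gamma_L=K^2[1+o(1)]/(2\sqrt{K_0})$. Equation (28) therefore gives
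$$\beta^2I_j=K^2\big[A\,\Delta_j+o(1)\Delta\big],$$
with $A=A_1$ on internal bonds and $A=A_2$ at the two contacts.

This linear relation is invertible in the maximum norm. A constant current requires $\Delta_j=\bar\kappa[1+o(1)]/(K^2A)$. The condition $\sum_j\Delta_j=1$ proves Eq. (26).

### D. Fermi-Pasta-Ulam model

We return to the local self-energy of Eq. (3), now placed on the bonds.

*For the FPU chain,*
$$cN^{-1/2}\le\bar\kappa\le CN^{-1/2}. \tag{30}$$
*The upper bound holds for every solution, and the lower bound holds for $\epsilon\le1/8$.*

The central sites are $0,\dots,N$. Label the leads as terminals $0$ and $N+1$. Let $u$ be the wave emitted by terminal $A$, and let $y_b=k_bx_b$ be its stress. For $b>A$,
$$y_{b+1}-y_b=-\omega^2u_b,\qquad \Phi_b\equiv2\operatorname{Im}(u_b^*y_b)=\sum_{B>b}\mathcal T_{AB}.$$
The second identity follows from $\Phi_b-\Phi_{b+1}=\Gamma_{b+1}|x_{b+1}|^2$ and the outgoing boundary condition.

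Fix a large $\bar\omega$. For $0<\omega\le\bar\omega$, Eqs. (14) and (18) give $c\le|k_b|\le C$ and $\Gamma_b\ge c\omega$.

Take a window of length comparable to $1/\omega$ to the right of $A$. On it choose a tent function $0\le\zeta\le1$ that vanishes at the ends, with $|\nabla\zeta|\le C\omega$ and $\sum_b\zeta_b\ge c/\omega$. Multiply the wave equation by $\zeta_b^2u_b^*$ and sum by parts. With norms taken over the window,
$$\omega^2\|\zeta u\|^2\le C\|y\|^2+C\omega\|\zeta u\|\,\|y\|.$$
Thus $\sum_b\zeta_b\Phi_b\le C\|y\|^2/\omega$.

Since $\Phi_b$ decreases, its value at the right end of the window is at most $C\|y\|^2$. The flux lost within the window is at least $c\omega\|y\|^2$. Each window therefore reduces the flux by at least a factor $1+c\omega$.

To the right of a cut, all waves emitted on its left are proportional to one another. The corresponding block of the scattering matrix has rank at most one, so the total transmission across a cut is at most 1. We obtain
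$$F(a,b)\equiv\sum_{A\le a}\sum_{B>b}\mathcal T_{AB}\le Ce^{-c\omega^2(b-a)}\qquad(a\le b).$$
For the linear profile $\theta_a=1-a/(N+1)$, this gives
$$\mathcal E_\omega[\theta]\le\frac2{(N+1)^2}\sum_{0\le a\le b\le N}F(a,b)\le C\min\Big(1,\frac1{N\omega^2}\Big).$$
For $\omega>\bar\omega$ the leads are closed, and the Neumann series gives $|G_{ab}|\le C2^{-|a-b|}$. There $\mathcal E_\omega\le C/N$. Integration in Eq. (13) proves the upper bound.

For the lower bound, consider the transfer matrix from $(\omega u_{b-1},y_b)$ to $(\omega u_b,y_{b+1})$. It has determinant 1. For the real stiffness $k_\infty=K+\hat\sigma_\infty(0)$, it preserves the quadratic form
$$|U|^2+\frac{|y|^2+\omega\operatorname{Re}(U^*y)}{k_\infty}$$
of the vector $(U,y)$. At small $\omega$, this form is uniformly equivalent to the Euclidean one.

The actual transfer matrices differ from this one by at most $C\omega|k_b-k_\infty|$. By Eqs. (9) and (18), these differences sum to at most $C\omega(1+N\omega)$. For $\omega\le cN^{-1/2}$, the product of all transfer matrices and its inverse are therefore bounded.

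For a wave emitted by the left lead, the equation at site 0 is
$$\omega^2u_0+y_1-K(1-e^{iq})u_0=\sqrt{2K\sin q}.$$
At the right end, $y_{N+1}=K(e^{iq}-1)u_N$. Consequently $\sqrt\omega\le C\omega|u_N|$, and
$$\mathcal T_{LR}=2K\sin q\,|u_N|^2\ge c.$$
The lower bound in Eq. (13) completes the proof.

The conductivity $N\bar\kappa$ thus diverges with exponent $1/2$. This agrees with the chain with momentum-conserving noise [13] and with the hydrodynamic prediction for even potentials at zero pressure [20]. It differs from the value $2/5$ suggested by the phonon Boltzmann equation [21].

## V. Conclusion

We have shown that self-consistency alone produces diffusion in the NEGF equations, without added reservoirs, noise, or a kinetic limit. The mechanism is the bound (14): repeated convolution spreads any part of the spectrum over all frequencies, uniformly in the size of the junction. Together with the variational formula, it gives resistor-network scaling, Fourier's law for the onsite chain, and the FPU exponent.

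These results concern the mean-field equations in linear response. They do not establish Fourier's law for the exact Hamiltonian dynamics, and the constants in the bounds have not been optimized. The full self-energy matrix and the cubic interaction are covered only for the onsite chain with weak springs. Removing that restriction, and treating a finite temperature difference, remain open.

## References

[1] J.-S. Wang, N. Zeng, J. Wang, and C. K. Gan, Phys. Rev. E **75**, 061128 (2007); cond-mat/0701164.

[2] N. Mingo, Phys. Rev. B **74**, 125402 (2006).

[3] M. Luisier, Phys. Rev. B **86**, 245407 (2012).

[4] Y. Guo *et al.*, arXiv:2007.14046.

[5] L. Patra, M. P. Singh, and S. Kumar, arXiv:2605.26529.

[6] Y. Xu *et al.*, arXiv:0807.3819.

[7] J.-S. Wang, B. K. Agarwalla, H. Li, and J. Thingna, arXiv:1303.7317.

[8] P. Shih and T. C. Berkelbach, arXiv:2109.00028.

[9] E. Tulipman and E. Berg, arXiv:2108.01107.

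[10] X.-Y. Song, C.-M. Jian, and L. Balents, arXiv:1705.00117; C. Zanoci and B. Swingle, arXiv:2109.03268; M. Bucca, A. Jain, M. Mezei, and A. Milekhin, arXiv:2604.18675.

[11] F. Bonetto, J. L. Lebowitz, and J. Lukkarinen, J. Stat. Phys. **116**, 783 (2004).

[12] A. Dhar and D. Roy, J. Stat. Phys. **125**, 801 (2006).

[13] G. Basile, C. Bernardin, and S. Olla, Phys. Rev. Lett. **96**, 204303 (2006).

[14] J. Bricmont and A. Kupiainen, Commun. Math. Phys. **274**, 555 (2007); math-ph/0605062.

[15] G. M. Eliashberg, Sov. Phys. JETP **14**, 886 (1962).

[16] J. M. Ziman, *Electrons and Phonons* (Oxford University Press, 1960), Chap. 7.

[17] M. Büttiker, Phys. Rev. B **33**, 3020 (1986); J. L. D'Amato and H. M. Pastawski, Phys. Rev. B **41**, 7411 (1990).

[18] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Chap. III.

[19] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

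[20] H. Spohn, J. Stat. Phys. **154**, 1191 (2014).

[21] J. Lukkarinen and H. Spohn, Commun. Pure Appl. Math. **61**, 1753 (2008).
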